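\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{qst}[definition]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\bg}{\mathbf g}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}

\title{Laws and girth in iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An iterated wreath product of $n$ non-trivial finite transitive groups acts on a rooted tree of depth $n$. We show that a non-trivial reduced word of length $\ell$, evaluated at random elements of such a group, fixes a given leaf with probability at most $\ell^5(2/3)^n$. It follows that the shortest law of the group and the girth of its random Cayley graphs are at least exponential in $n$, where the earlier lower bounds were linear. For the Sylow $p$-subgroups $G$ of the symmetric groups of degree $p^n$, this closes the gap between $\log\log|G|$ and a power of $\log|G|$ left by Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag, up to the value of the exponent. We also deduce that the Grigorchuk group, like every finitely generated regular branch group, has at most polynomial lawlessness growth.
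\end{abstract}

\maketitle

\section{Introduction}

The iterated wreath product $W_n(p)$ of $n$ cyclic groups of prime order $p$ is a Sylow $p$-subgroup of $\Sym(p^n)$, and every finite $p$-group embeds in $W_n(p)$ for some $n$. No non-trivial word is a law in all of these groups, and random elements of their inverse limit almost surely generate a free group; see Bhattacharjee~\cite{Bha95}, Ab\'ert~\cite{Abe05} and Ab\'ert and Vir\'ag~\cite{AV05}. It is much harder to say how fast the relations disappear as $n$ grows. In this paper we show that their length grows exponentially.

The problem has been studied in two forms. The first concerns the \emph{girth} of a tuple of group elements, i.e.\ the length of the shortest non-trivial reduced word that vanishes on it. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag~\cite{GHSSV09} proved that the girth of a random tuple in $G = W_n(p)$ is at least of order $\log\log|G|$ and at most $(\log|G|)^\alpha$ for some $\alpha<1$. These bounds are linear and exponential in $n$, respectively, and they left the gap between them open. The second form concerns laws. The $p^n$-th power is a law in $W_n(p)$, while the lower bounds for the length of a law that are known to us, such as the one coming from~\cite{Abe05}, are linear in $n$. Bradford~\cite{Bra24} met the same gap in his work on lawlessness growth, which measures how large the elements of a group must be in order to violate a given word. For the first Grigorchuk group he placed this function between $\ell^{2/3}$ and $\exp(C\ell)$, leaving open whether it is polynomial.

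Our method has a parallel in the \emph{stabilised sections} with which Petschick~\cite{Pet21} proves periodicity of spinal groups. There one follows the powers of an element until a vertex first returns to itself, and takes the section at that moment. The argument then isolates the configurations in which passing to the next layer brings no progress. We borrow the term, and consider arbitrary words instead of powers. The prefixes of a word move a vertex along a \emph{trajectory}, and each first return of the trajectory has a stabilised section. The returns at which there may be no progress turn out to be filled with shorter returns. We exploit this through an \emph{energy}, which weighs returns of all lengths at once and contracts in expectation from each layer to the next.

For $d \geq 2$ and a real number $s \geq 2$ put
\[
	\rho(d,s) = \frac1d + \Big(1-\frac1d\Big)2^{1-s} + \zeta(s) - 1,
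\]
where $\zeta$ is the Riemann zeta function. The remaining terminology is explained in Section~\ref{sec:prelim}. Our main results are the following.

\begin{theorem}\label{thm:A}
Let $W$ be an iterated wreath product of $n$ finite transitive groups, each of degree at least $d \geq 2$, and let $v$ be a leaf of its tree. Let $w$ be a reduced word of length $\ell \geq 1$ in $k$ letters, and let $\bg \in W^k$ be uniformly distributed. For every $s \geq 2$, the probability that the trajectory of $v$ visits some vertex twice is at most $\ell^{s+1}\rho(d,s)^n$. In particular,
\[
	\Prob\big(v.w(\bg) = v\big) \leq \ell^5\,(2/3)^n,
\]
and every law of $W$ has length at least $(3/2)^{n/5}$.
\end{theorem}

\begin{theorem}\label{thm:B}
For every $\lambda \in (1,2)$ there is an integer $d \geq 2$ with the following property, and for $\lambda = 2^{1/12}$ one may take $d=2$. Let $k \geq 1$, let $n$ be sufficiently large in terms of $k$ and $\lambda$, and let $W$ be an iterated wreath product of $n$ finite transitive groups, each of degree at least $d$. Then a uniformly distributed tuple in $W^k$ has girth greater than $\lambda^n$ with probability at least $1-2^{2-\lambda^n}$.
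\end{theorem}

Since $\log|W_n(p)|$ is of order $p^n$, the girth of a random Cayley graph of $G=W_n(p)$ lies between two positive powers of $\log|G|$. Thus the upper bound of~\cite{GHSSV09} has the correct shape. The range $\lambda<2$ in Theorem~\ref{thm:B} is optimal, see Example~\ref{eg:sharp}. We do not determine the exact exponential rate for a fixed prime $p$. In particular, we do not decide whether the power word is a shortest law of $W_n(2)$.

The proof of Theorem~\ref{thm:A} does not need the random elements to be uniformly distributed. This allows us to run it inside branch groups, and to show that every finitely generated regular branch group has at most polynomial lawlessness growth (Corollary~\ref{cor:branch}). This settles the case of the Grigorchuk group, and covers the Gupta--Sidki groups as well. A second application is that a non-trivial element of a free group is avoided by a subgroup of polynomial index that is open in the pro-$p$ topology (Corollary~\ref{cor:free}).

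\section{Preliminaries and stabilised sections of words}\label{sec:prelim}

\subsection{Automorphisms of rooted trees}

Let $X_1,\dots,X_n$ be finite sets. They define a rooted tree $T$ whose $m$-th \emph{layer} is $L_m = X_1\times\dots\times X_m$. We write vertices as words and call the elements of $L_n$ \emph{leaves}. Automorphisms act from the right. The \emph{section} $g|_u$ of $g \in \Aut(T)$ at $u \in L_m$ is the automorphism of the tree defined by $X_{m+1},\dots,X_n$ that satisfies
\[
	(uv).g = (u.g)(v.g|_u)
\]
for all $v$. For $m<n$, the permutation of $X_{m+1}$ induced by $g|_u$ is the \emph{label} of $g$ at $u$, written $g|^u$. We have
\begin{equation}\label{eq:rules}
	(gh)|_u = g|_u\,h|_{u.g}, \qquad g^{-1}|_u = (g|_{u.g^{-1}})^{-1},
\end{equation}
and the same rules hold for labels. We use the same notation for the infinite regular tree $X^*$.

Given transitive groups $A_m \leq \Sym(X_m)$, their \emph{iterated wreath product} $W$ consists of all automorphisms whose labels on $L_{m-1}$ lie in $A_m$, for $1 \leq m \leq n$. It acts transitively on the leaves. An element of $W$ is uniformly distributed precisely when its labels are independent and uniformly distributed in the respective groups $A_m$.

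Let $F_k$ be the free group on $a_1,\dots,a_k$. For $w \in F_k$ and a tuple $\bg=(g_1,\dots,g_k)$ in a group $G$, we write $w(\bg)$ for the image of $w$ under $a_q \mapsto g_q$. A \emph{law} of $G$ is a word $w \neq 1$, in any number of letters, with $w(\bg)=1$ for all $\bg$.

\subsection{Trajectories and returns}

For the rest of this section, fix a reduced word $w = c_1\cdots c_\ell$ with $\ell \geq 1$ and $c_t \in \{a_1^{\pm1},\dots,a_k^{\pm1}\}$, a tuple $\bg \in \Aut(T)^k$ and a vertex $v \in L_m$. The \emph{trajectory} of $v$ is the sequence
\[
	v_0 = v, \qquad v_t = v_{t-1}.c_t(\bg) \quad (1 \leq t \leq \ell).
\]
We call the indices $0,\dots,\ell$ \emph{positions}. An \emph{edge} is a pair $(q,u)$ with $1 \leq q \leq k$ and $u \in L_m$. It is an edge of the Schreier graph, leading from $u$ to $u.g_q$, and we write $\bg|_{(q,u)} = g_q|_u$. The edge used in step $t$ and its sign are
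\[
	(e_t,\varepsilon_t) = \begin{cases}
		\big((q,v_{t-1}),\,1\big) & \text{if } c_t = a_q,\\
		\big((q,v_t),\,-1\big) & \text{if } c_t = a_q^{-1}.
	\end{cases}
\]
By \eqref{eq:rules}, for $0 \leq i<j \leq \ell$ we have
\begin{equation}\label{eq:section}
	(c_{i+1}\cdots c_j)(\bg)|_{v_i} = (\bg|_{e_{i+1}})^{\varepsilon_{i+1}}\cdots(\bg|_{e_j})^{\varepsilon_j}.
\end{equation}

\begin{definition}
A \emph{return} of $v$ is a pair of positions $i<j$ such that $v_i=v_j$ and $v_t \neq v_i$ for $i<t<j$. Its \emph{length} is $j-i$, and its \emph{stabilised section} is the automorphism \eqref{eq:section}. The return is \emph{free} if some edge occurs exactly once among $e_{i+1},\dots,e_j$, and \emph{blocked} otherwise. A return $(t,t')$ lies \emph{inside} $(i,j)$ if $i<t<t'<j$.
\end{definition}

If $w = a_1^\ell$ and the orbit of $v$ under $g_1$ has length $r \leq \ell$, the returns are the pairs $(i,i+r)$, and their stabilised sections are the elements $g_1^r|_{v_i}$. These are the stabilised sections of~\cite{Pet21}. In this case every return is free. For other words, blocked returns do occur, and they may survive on the next layer whatever the labels are.

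\begin{eg}
Let $w = a_1a_2^2a_1^{-1}$, and suppose that $u = v.g_1$ differs from $v$ and is fixed by $g_2$. The trajectory is $v,u,u,u,v$. The returns $(1,2)$ and $(2,3)$ are free, while $(0,4)$ is blocked. The stabilised section of the latter is conjugate to a square, so on the binary tree it fixes both letters.
\end{eg}

The next lemma is the one place where we use that $w$ is reduced in an essential way.

\begin{lemma}\label{lem:inside}
Let $(i,j)$ be a blocked return of length $r$, and let $s \geq 2$. Then
\[
	\sum_{(t,t') \text{ inside } (i,j)} (t'-t)^{1-s} \;\geq\; (r/2)^{2-s}.
\]
\end{lemma}

\begin{proof}
A return of length one is free, so the set $I=\{i+1,\dots,j-1\}$ has $N = r-1 \geq 1$ elements. We claim that for each $t \in I$ there is $t' \in I \setminus\{t\}$ with $v_{t'}=v_t$. As the return is blocked, $e_t = e_u$ for some $u \in \{i+1,\dots,j\}$ with $u \neq t$. If $c_u=c_t$, then $v_u=v_t$, and we put $t'=u$. Otherwise $c_u=c_t^{-1}$ and $v_{u-1}=v_t$, and we put $t'=u-1$. In this case $t' \neq t$, because $w$ is reduced. In both cases $i \leq t' \leq j$, and $v_{t'} = v_t \neq v_i$ forces $t' \in I$.

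Partition $I$ into classes according to the vertex visited. By the claim, the number $b$ of classes is at most $N/2$. The returns inside $(i,j)$ are the pairs of consecutive members of a class, so there are $N-b$ of them. Their total length is the sum of the maxima of the classes minus the sum of the minima. This is at most the sum of the $b$ largest elements of $I$ minus the sum of the $b$ smallest, which equals $b(N-b)$. Hence their mean length is at most $b$. The function $x \mapsto x^{1-s}$ is convex and decreasing, so the sum in question is at least
\[
	(N-b)\,b^{1-s} \geq (N/2)^{2-s} \geq (r/2)^{2-s}. \qedhere
\]
\end{proof}

\subsection{The energy of a trajectory}

Fix a real number $s \geq 2$.

\begin{definition}
The \emph{energy} of $v$ is
\[
	\Phi(v) = \sum_{(i,j) \text{ a return of } v} (j-i)^{-s}.
\]
We write $\Phi_{\mathrm{bl}}(v)$ for the part of this sum that comes from blocked returns.
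\end{definition}

Blocked returns may be the majority, but they carry only a small share of the energy.

\begin{lemma}\label{lem:blocked}
We have $\Phi_{\mathrm{bl}}(v) \leq 2^{1-s}\,\Phi(v)$.
\end{lemma}

\begin{proof}
Fix a return $(t,t')$ of length $\delta$, and consider the returns $(i,j)$ inside which it lies. Put $\alpha=t-i$ and $\beta=j-t'$. These are positive integers, and by convexity
\[
	(j-i)^{-2} = (\delta+\alpha+\beta)^{-2} \leq \tfrac12(\delta+2\alpha)^{-2}+\tfrac12(\delta+2\beta)^{-2}.
\]
A return is determined by either of its two positions. Thus each value of $\alpha$, and each value of $\beta$, occurs at most once, and
\begin{equation}\label{eq:outer}
	\sum_{i<t<t'<j} (j-i)^{-2} \leq \sum_{\alpha=1}^\infty(\delta+2\alpha)^{-2} \leq \int_0^\infty \frac{dx}{(\delta+2x)^2} = \frac1{2\delta},
\end{equation}
where the first sum runs over returns $(i,j)$. By Lemma~\ref{lem:inside}, every blocked return $(i,j)$ satisfies
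\[
	(j-i)^{-s} \leq 2^{2-s}\,(j-i)^{-2}\sum_{(t,t') \text{ inside } (i,j)}(t'-t)^{1-s}.
\]
We add these inequalities, exchange the order of summation and apply \eqref{eq:outer}. This gives
\[
	\Phi_{\mathrm{bl}}(v) \leq 2^{2-s}\sum_{(t,t')}\frac{(t'-t)^{1-s}}{2(t'-t)} = 2^{1-s}\,\Phi(v). \qedhere
\]
\end{proof}

On the next layer, new returns arise by concatenating old ones. The following lemma bounds the energy of all possible concatenations together.

\begin{lemma}\label{lem:compound}
Let $P$ be the set of pairs of positions $i<j$ with $v_i=v_j$ that are not returns. Then
\[
	\sum_{(i,j)\in P}(j-i)^{-s} \leq (\zeta(s)-1)\,\Phi(v).
\]
\end{lemma}

\begin{proof}
A pair $(i,j) \in P$ is the concatenation of $h \geq 2$ consecutive returns to the vertex $v_i$. If their lengths are $\delta_1,\dots,\delta_h$, convexity yields
\[
	(j-i)^{-s} \leq h^{-s-1}(\delta_1^{-s}+\dots+\delta_h^{-s}).
\]
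For fixed $h$, each return takes part in at most $h$ such concatenations. Hence the pairs belonging to $h$ contribute at most $h^{-s}\Phi(v)$, and it remains to sum over $h \geq 2$.
\end{proof}

\subsection{Dispersed tuples}

We now let $\bg$ be random. All probability spaces below are finite.

\begin{definition}
A random tuple $\bg \in \Aut(T)^k$ is \emph{$d$-dispersed} if there are $\sigma$-algebras $\F_0 \subseteq \dots \subseteq \F_n$ such that
\begin{enumerate}
	\item the action of $\bg$ on $L_m$ is $\F_m$-measurable for all $m \leq n$;
	\item for $m<n$, conditionally on $\F_m$, the labels $g_q|^u$ with $1 \leq q \leq k$ and $u \in L_m$ are independent, and each of them maps any given letter to any given letter with probability at most $1/d$.
\end{enumerate}
\end{definition}

A uniformly distributed tuple in an iterated wreath product of transitive groups of degree at least $d$ is $d$-dispersed. Indeed, one takes $\F_m$ to be generated by the labels on $L_0,\dots,L_{m-1}$.

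\section{Proofs and discussion of the theorems}

\subsection{Proof of Theorem~\ref{thm:A}}

We first prove a version for dispersed tuples, which will be needed again in Section~\ref{sec:applications}.

\begin{prop}\label{prop:main}
Let $\bg$ be $d$-dispersed, let $w$ be a reduced word of length $\ell \geq 1$, and let $s \geq 2$. Let $z = x_1\cdots x_n$ be a uniformly distributed leaf, independent of $\F_n$. Then the trajectory of $z$ visits some vertex twice with probability at most $\ell^{s+1}\rho(d,s)^n$.
\end{prop}

\begin{proof}
Let $m<n$, and write $v=x_1\cdots x_m$ and $x = x_{m+1}$. We condition on $\F_m$ and on $v$. This fixes the trajectory $v_0,\dots,v_\ell$ of $v$, its edges and its returns. Let $\pi_t$ be the permutation of $X_{m+1}$ induced by $(\bg|_{e_t})^{\varepsilon_t}$. The trajectory of $vx$ consists of the vertices $v_ty_t$, where $y_0=x$ and $y_t=y_{t-1}.\pi_t$.

Let $(i,j)$ be a free return of $v$. We claim that
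\begin{equation}\label{eq:free}
	\Prob(y_i=y_j) \leq 1/d.
\end{equation}
The letter $x$ is uniform and independent of the labels. Hence, given all labels, the letter $y_i$ is uniform as well, and
\[
	\Prob(y_i=y_j) = \frac1{|X_{m+1}|}\sum_{y \in X_{m+1}}\Prob(y.\pi_{i+1}\cdots\pi_j=y).
\]
Here $\pi_{i+1}\cdots\pi_j$ is the permutation induced by the stabilised section of the return. Choose an edge $(q,u)$ that occurs exactly once among $e_{i+1},\dots,e_j$, and condition further on the labels belonging to all other edges. The equation $y.\pi_{i+1}\cdots\pi_j=y$ then says that $g_q|^u$ maps one specified letter to another specified letter. This has probability at most $1/d$, which proves \eqref{eq:free}.

Every return $(i,j)$ of $vx$ satisfies $v_i=v_j$ and $y_i=y_j$. It is therefore a blocked return of $v$, a free return of $v$ with $y_i=y_j$, or a member of the set $P$ of Lemma~\ref{lem:compound}. Using \eqref{eq:free}, Lemma~\ref{lem:compound} and then Lemma~\ref{lem:blocked}, we obtain
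\begin{align*}
	\E\big(\Phi(vx) \mid \F_m, v\big)
	&\leq \Phi_{\mathrm{bl}}(v) + \frac1d\big(\Phi(v)-\Phi_{\mathrm{bl}}(v)\big) + (\zeta(s)-1)\,\Phi(v)\\
	&\leq \rho(d,s)\,\Phi(v).
\end{align*}
The trajectory of the root is constant. It has $\ell$ returns of length one, so its energy is $\ell$. By induction, $\E\,\Phi(z) \leq \ell\,\rho(d,s)^n$.

If the trajectory of $z$ visits a vertex twice, it has a return of length at most $\ell$, whence $\Phi(z) \geq \ell^{-s}$. Markov's inequality completes the proof.
\end{proof}

We record two numerical estimates. Since $\zeta(4)=\pi^4/90<1.083$,
\begin{equation}\label{eq:two}
	\rho(2,4) < \tfrac12+\tfrac1{16}+0.083 < \tfrac23.
\end{equation}
For $s \geq 3$ we have $\zeta(s)-1 \leq 2^{-s}+\int_2^\infty x^{-s}\,dx \leq 2^{1-s}$, and therefore
\begin{equation}\label{eq:large}
	\rho(d,\log_2 d) \leq 5/d \qquad\text{for } d \geq 8.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
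Conjugating all entries of $\bg$ by a fixed element of $W$ preserves the distribution of $\bg$ and maps trajectories to trajectories. Since $W$ is transitive on the leaves, the probability in question does not depend on $v$. The first assertion thus follows from Proposition~\ref{prop:main}.

If $w(\bg)$ fixes $v$, the trajectory visits $v$ twice. Taking $d=2$ and $s=4$ and using \eqref{eq:two} gives the second assertion. If $w$ is a law, then $1 \leq \ell^5(2/3)^n$, which gives the third.
\end{proof}

\subsection{Discussion of Theorem~\ref{thm:A}}

By Lemma~\ref{lem:inside}, a shortest return is always free. Arguments that remove one coincidence of the trajectory at a time, as in~\cite{Abe05}, spend one layer on each position and give linear bounds. At the other extreme, if one may pass to the full homology cover of a graph, all short cycles open at once and the girth is multiplied by a constant. This is the familiar reason why words deep in the derived series of a free group are exponentially long, cf.\ Elkasapy and Thom~\cite{ET15}. One layer of the binary tree provides only a double cover, which in general cannot open all short cycles. The energy allows us to proceed to longer returns without waiting for all the short ones to disappear.

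The form of the estimate cannot be improved, as power words show.

\begin{eg}
Let $g \in W_n(2)$ be uniformly distributed. The orbit of a vertex doubles in length on the next layer precisely when its stabilised section swaps the two letters. This happens with probability $1/2$, independently of the earlier layers; cf.\ the orbit trees of~\cite{AV05}. Hence the orbit of a leaf has length $2^J$, where $J$ is binomially distributed with parameters $n$ and $1/2$. The word $a_1^{2^j}$ fixes the leaf with probability $\Prob(J \leq j)$. For $j=0$ we see that $2/3$ cannot be replaced by a number below $1/2$. For $j=n$ we see that the factor $\ell^5$ cannot be replaced by one that is subpolynomial in $\ell$.
\end{eg}

We have made no attempt to optimise the constants. For $W_n(2)$, Theorem~\ref{thm:A} places the length of the shortest law between $2^{n/9}$ and $2^n$, and the following well-known question remains open.

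\begin{qst}
Does every law of $W_n(2)$ have length at least $2^n$?
\end{qst}

\subsection{Proof and discussion of Theorem~\ref{thm:B}}

There are exponentially many words of a given length, so the estimate of Theorem~\ref{thm:A} is too weak for a union bound. We amplify it by the standard device of following many disjoint trajectories at once.

\begin{lemma}\label{lem:amplify}
Let $W$ be an iterated wreath product of $n=m+h$ finite transitive groups of degree at least $d$, and let $\bg \in W^k$ be uniformly distributed. Let $w$ be a reduced word of length $\ell \geq 1$, let $s \geq 2$, and suppose that $\ell^{s+1}\rho(d,s)^h \leq \eta \leq 1$. Then
\[
	\Prob\big(w(\bg)=1\big) \leq \eta^{\,d^m/\ell^2}.
\]
\end{lemma}

\begin{proof}
Condition on the action of $\bg$ on $L_m$. For $v \in L_m$, let $e_1(v),\dots,e_\ell(v)$ be the edges used by its trajectory. Each of the maps $v \mapsto e_t(v)$ is injective. Hence the trajectory of $v$ shares an edge with the trajectories of at most $\ell^2$ vertices, including $v$ itself. Choosing greedily, we find a set $V \subseteq L_m$ with $|V| \geq d^m/\ell^2$ whose trajectories have pairwise disjoint sets of edges.

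Let $W'$ be the iterated wreath product of the last $h$ groups. Under our conditioning, the sections $\bg|_e$, with $e$ ranging over the edges on $L_m$, are independent and uniformly distributed in $W'$. By \eqref{eq:section}, the section $w(\bg)|_v$ is the value at these elements of the word
\[
	w_v = e_1(v)^{\varepsilon_1}\cdots e_\ell(v)^{\varepsilon_\ell}
\]
in the free group on the edges. This word is reduced, since the substitution $(q,u) \mapsto a_q$ turns it into $w$ letter by letter. By Theorem~\ref{thm:A}, applied to $W'$, it vanishes with probability at most $\eta$. For $v \in V$ the words $w_v$ involve disjoint sets of letters, so these events are independent. If $w(\bg)=1$, all of them occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $d$ and $s$ with $\rho=\rho(d,s)<1$, put
\[
	\mu(d,s) = \frac{3}{\log_2 d}+\frac{s+1}{\log_2(1/\rho)}.
\]
By \eqref{eq:two} we have $\mu(2,4) < 3+5/\log_2(3/2) < 12$. By \eqref{eq:large}, for $d \geq 8$,
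\[
	\mu(d,\log_2 d) \leq \frac3{\log_2 d}+\frac{\log_2 d+1}{\log_2 d-\log_2 5},
\]
and the right side tends to $1$ as $d \to \infty$. Given $\lambda \in (1,2)$, we may therefore fix $d$ and $s$ such that $\mu=\mu(d,s)$ satisfies $\mu\log_2\lambda<1$. For $\lambda=2^{1/12}$ we take $d=2$ and $s=4$.

Put $R=\lfloor\lambda^n\rfloor$, $m=\lceil 3\log_d R\rceil$ and $h=n-m$. Then $d^m/R^2 \geq R$, and
\[
	R^{s+1}\rho^{h} \leq \rho^{\,n-1-\mu\log_2 R} \leq \rho^{\,n(1-\mu\log_2\lambda)-1}.
\]
The right side tends to zero. So for $n$ large in terms of $k$ and $\lambda$ we have $R^{s+1}\rho^h \leq 1/(4k)$, and in particular $h \geq 1$. By Lemma~\ref{lem:amplify}, each non-trivial reduced word of length at most $R$ vanishes on $\bg$ with probability at most $(4k)^{-R}$. There are at most $2(2k)^R$ such words in $F_k$. The probability that one of them vanishes is thus at most $2^{1-R} \leq 2^{2-\lambda^n}$.
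\end{proof}

The error probabilities are summable, so the Borel--Cantelli lemma gives a quantitative form of the freeness theorems of~\cite{Bha95,Abe05,AV05}.

\begin{cor}
Let $g_1,\dots,g_k$ be independent Haar-random elements of an infinitely iterated wreath product of finite transitive groups of degree at least two. Almost surely, for all sufficiently large $n$, every non-trivial reduced word of length at most $2^{n/12}$ in these elements moves a vertex of the $n$-th layer.
\end{cor}

The group $W_n(p)$ is soluble of derived length $n$, so an iterated commutator in two letters of length at most $4^n$ is a law in it; shorter ones are constructed in~\cite{ET15}. For $k \geq 2$, large $p$ and $n \to \infty$, the girth of a random tuple in $W_n(p)^k$ therefore lies between $(2-o_p(1))^n$ and $4^n$ with probability tending to one.

\begin{qst}
Let $\gamma_n$ be the girth of a random pair in $W_n(p)$. Does $\gamma_n^{1/n}$ converge in probability, and if so, to which limit?
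\end{qst}

\section{Applications and examples}\label{sec:applications}

\subsection{Lawlessness growth of regular branch groups}

Let $G$ be a finitely generated group without laws, equipped with a word length $|\cdot|$, and fix $k \geq 2$. Following Bradford~\cite{Bra24}, the \emph{complexity} of $w \in F_k\setminus\{1\}$ is the least value of $|g_1|+\dots+|g_k|$ over all tuples $\bg \in G^k$ with $w(\bg) \neq 1$. The \emph{lawlessness growth} $\mathcal A_G(\ell)$ is the largest complexity of a non-trivial word of length at most $\ell$.

Let $X$ be a finite set with $|X| \geq 2$. For $u \in X^*$ and $g \in \Aut(X^*)$, let $u*g$ be the automorphism that acts as $g$ on the subtree at $u$ and fixes all other vertices. A \emph{regular branch group} $G \leq \Aut(X^*)$ is transitive on every layer and has a subgroup $K$ of finite index such that $x*K \leq K$ for all $x \in X$; see~\cite{BGS03}. We need no other part of the definition. We write $\St_G(m)$ for the kernel of the action on $X^m$.

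The idea of reproducing iterated wreath products by elements of exponential length is the one used in~\cite{Bra24} for the Grigorchuk group. Proposition~\ref{prop:main} reduces the number of layers that are needed from linear to logarithmic.

\begin{cor}\label{cor:branch}
Let $G$ be a finitely generated regular branch group. There is a constant $D$ such that $\mathcal A_G(\ell) \leq D\ell^D$ for all $\ell \geq 1$. Moreover, no non-trivial word of length $\ell$ is a law in $G/\St_G(m)$ if $m \geq D(1+\log_2\ell)$.
\end{cor}

\begin{proof}
The group $G$ is infinite, so the normal core of $K$ is non-trivial and moves a vertex of some layer $Z=X^e$. Its orbits on $Z$ are permuted transitively by $G$, hence all of them have at least two elements. The same is then true for the group $A \leq \Sym(Z)$ induced by $K$. From now on we let $K$ act on the tree $Z^*$. Choose a subset $Y \subseteq K$ that maps bijectively onto $A$.

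Being of finite index in $G$, the group $K$ is finitely generated. Let $\|\cdot\|$ be a word length on $K$. For $z \in Z$, the map $y \mapsto z*y$ is an endomorphism of $K$. Hence there is $C \geq 2$ such that $\|z*y\| \leq C\|y\|$ for all $z \in Z$ and $y \in K$, and such that $\|y\| \leq C$ for all $y \in Y$. By induction, $\|u*y\| \leq C^{m+1}$ for $u \in Z^m$ and $y \in Y$.

Let $w \in F_k$ be reduced of length $\ell \geq 1$, and let $n$ be the least integer with $\ell^5(2/3)^n<1$. Then $n \leq 9\log_2\ell+1$. For $1 \leq q \leq k$ and all $u \in Z^*$ of length less than $n$, choose $y_{q,u} \in Y$ independently and uniformly. Put
\[
	h_{q,m} = \prod_{u \in Z^m} u*y_{q,u}, \qquad g_q = h_{q,n-1}\cdots h_{q,1}\,h_{q,0}.
\]
We claim that $\bg$, restricted to the first $n$ layers of $Z^*$, is $2$-dispersed. Let $\F_m$ be generated by the $y_{q,u}$ with $u$ of length less than $m$. The element $h_{q,m'}$ acts trivially on $Z^m$ whenever $m' \geq m$. Thus $g_q$ acts on $Z^m$ like the $\F_m$-measurable element $f_q=h_{q,m-1}\cdots h_{q,0}$, and on $Z^{m+1}$ like $h_{q,m}f_q$. For $u \in Z^m$ we find
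\[
	g_q|^u = \bar y_{q,u}\cdot f_q|^u,
\]
where $\bar y_{q,u}$ is the image of $y_{q,u}$ in $A$. Conditionally on $\F_m$, the first factors are independent and uniform in $A$, and the second factors are constant. Since $A$ has no fixed point, the claim follows.

By Proposition~\ref{prop:main} and \eqref{eq:two}, for some choice of the $y_{q,u}$ the element $w(\bg)$ moves a vertex of $Z^n=X^{en}$. This proves the second assertion. For the first, observe that
\[
	\|g_q\| \leq \sum_{m=0}^{n-1}|Z|^mC^{m+1} \leq (C|Z|)^n \leq C|Z|\cdot\ell^{\,9\log_2(C|Z|)},
\]
and that $|g_q|$ is at most a constant multiple of $\|g_q\|$.
\end{proof}

The corollary applies to the first Grigorchuk group and to the Gupta--Sidki groups~\cite{BGS03}, and more generally to all GGS groups of odd prime degree with non-constant defining vector, which are regular branch by~\cite{FZ14}. Together with the lower bound of order $\ell^{2/3}$ from~\cite{Bra24}, it shows that the lawlessness growth of the Grigorchuk group lies between two positive powers of $\ell$.

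\subsection{Subgroups of free groups}

A subgroup of $F_k$ is open in the pro-$p$ topology if $F_k$ acts on its cosets as a finite $p$-group. Free groups are residually finite $p$-groups, so every non-trivial word lies outside some such subgroup. Theorem~\ref{thm:A} bounds the index that is needed.

\begin{cor}\label{cor:free}
Let $p$ be a prime. Every non-trivial $w \in F_k$ of length $\ell$ lies outside a subgroup of index at most $p\,\ell^{\,9\log_2p}$ that is open in the pro-$p$ topology.
\end{cor}

\begin{proof}
Choose $n \leq 9\log_2\ell+1$ with $\ell^5(2/3)^n<1$. By Theorem~\ref{thm:A} there is a homomorphism $F_k \to W_n(p)$ under which $w$ moves a leaf. The stabiliser of this leaf in $F_k$ has index at most $p^n$ and is as required.
\end{proof}

A polynomial bound is the best one can hope for, since $a_1^{p^j}$ lies in every pro-$p$ open subgroup of index at most $p^j$.

\subsection{Wreath products for which the base two is optimal}

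We finish by showing that Theorem~\ref{thm:B} is asymptotically sharp for large degrees.

\begin{eg}\label{eg:sharp}
Let $W$ be the iterated wreath product of $n$ copies of the elementary abelian group of order $2^b$, acting regularly. The square of an element that fixes one layer pointwise fixes the next layer pointwise. Hence $a_1^{2^n}$ is a law of $W$, and every tuple in $W$ has girth at most $2^n$, however large the degree $2^b$ is. Thus Theorem~\ref{thm:B} fails for every $\lambda \geq 2$. On the other hand, it shows that for each $\lambda<2$ and all sufficiently large $b$, both the length of the shortest law of $W$ and, with probability tending to one, the girth of a random tuple lie between $\lambda^n$ and $2^n$ as $n \to \infty$.
\end{eg}

\end{document}
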